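\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\mc}{\textsc{Matching Cut}}
\newcommand{\minmc}{\textsc{Minimum Matching Cut}}

\title{Finding Minimum Matching Cuts in $S_{2,3,5}$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching cut is an edge cut in which no two edges share an endvertex. The complexity of \minmc{} on $H$-free graphs is open only for graphs $H$ whose components are paths and subdivided claws, and the largest subdivided claw known to be tractable is $S_{1,1,3}$. We give a polynomial-time algorithm for $S_{2,3,5}$-free graphs. It also solves \mc{} on this class, which contains all $P_9$-free graphs. We complement it by proving \NP-hardness for $S_{2,2,6}$-free, $(S_{2,2,2}+P_3)$-free and $2K_{1,3}$-free graphs. We obtain a complete dichotomy for all graphs $H$ that contain an induced $S_{2,2,2}$. In particular, $S_{2,3,5}$ is a maximal connected tractable graph, unless $\textsf{P}=\NP$. Only seven connected graphs $H$ remain unclassified. The algorithm combines the three-in-a-tree theorem with minimum cuts and bipartite matchings.
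\end{abstract}

\section{Introduction}\label{sec:intro}

Split the vertices of a connected graph into two non-empty sets. If no two edges between the sets have a common endvertex, these edges form a \emph{matching cut}. The problem \mc{} asks whether a matching cut exists, and \minmc{} asks for one with as few edges as possible. Matching cuts go back to Graham~\cite{Gr70}, and Chv\'atal~\cite{Ch84} proved that \mc{} is \NP-complete. The minimisation problem was introduced by Le, Lucke, Paulusma and Ries~\cite{LLPR24}.

A main goal in this area is to classify these problems on $H$-free graphs. So far this has been achieved for the maximisation variant~\cite{LPR24}, but for neither of the two problems above. Both are hard if $H$ contains a cycle, a vertex of degree at least~$4$, or a component with two vertices of degree~$3$~\cite{Ch84,FLPR25}. This leaves the graphs $H$ whose components are paths and subdivided claws. Table~\ref{tab:overview} summarises what is known; the graphs in it are defined in Section~\ref{sec:prelim}.

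\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cc|}
\hline
 & \mc & \minmc\\
\hline
\textsf{P} & $sP_3+\bm{S_{2,3,5}}$ & $sP_2+\bm{S_{2,3,5}}$\\
 & $sP_3+P_4+P_6$ \cite{LMO25,LPR22} & $sP_2+P_4+P_6$ \cite{LMO25}\\
\hline
\NP-hard & $3P_5$ \cite{LPR23} & $3P_3$ \cite{LMO25}\\
 & $2P_7$, $P_{14}$ \cite{LL23} & $\bm{S_{2,2,6}}$, $\bm{S_{2,2,2}+P_3}$, $\bm{2K_{1,3}}$\\
 & $K_{1,4}$, $H_i^*$, $C_r$ \cite{Ch84,FLPR25} & $K_{1,4}$, $H_i^*$, $C_r$ \cite{Ch84,FLPR25}\\
\hline
\end{tabular}
\caption{The two problems on $H$-free graphs. Bold entries are new. The graph $S_{2,3,5}$ replaces the entries $P_8$ and $S_{1,1,3}$ from~\cite{LMO25}.}
\label{tab:overview}
\end{table}

For paths, \mc{} was solved on $P_4$-free~\cite{Bo09}, $P_5$-free~\cite{Fe23} and $P_6$-free graphs~\cite{LPR22}. For claws, Bonsma~\cite{Bo09} solved it on $K_{1,3}$-free graphs, and his approach reduces \minmc{} on these graphs to a minimum cut problem~\cite{LLPR24}. The closest work to ours is by Lucke, Marchand and Olbrich~\cite{LMO25}. They solved \minmc{} on $P_8$-free, $(P_4+P_6)$-free and $S_{1,1,3}$-free graphs, and proved it \NP-hard on $3P_3$-free graphs. Among connected graphs $H$, this left open $P_9$, $P_{10}$ and every $3P_3$-free subdivided claw not contained in $S_{1,1,3}$. To our knowledge, even the case $H=S_{1,2,2}$ was open for both problems.

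Our main result is that \minmc{} is polynomial-time solvable on $S_{2,3,5}$-free graphs (Theorem~\ref{t-main}). This contains the results for $P_8$ and $S_{1,1,3}$, and it settles $P_9$ and sixteen further subdivided claws. With two new reductions (Theorem~\ref{t-hard}) it determines the complexity for every $H$ that contains an induced $S_{2,2,2}$: the problem is polynomial-time solvable if $H\subseteq_i sP_2+S_{2,3,5}$ for some $s$, and \NP-hard otherwise. We do not obtain the dichotomy for all $H$. The remaining cases, seven of them connected, are listed in Section~\ref{sec:conc}.

The algorithm for $S_{1,1,3}$-free graphs in~\cite{LMO25} branches until the uncoloured part of the graph is claw-free. For larger subdivided claws we have to deal with many remaining claws, and we proceed in two stages. First, we solve a weighted problem with two terminals under the assumption that certain subdivided claws ending in the terminals are absent. Here the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS10} yields pieces that can be replaced by weighted paths. This theorem was previously used for independent sets in graphs without long claws~\cite{CPPT20,MMN22}. Second, we show that in an $S_{2,3,5}$-free graph a constant number of guesses leads to such a two-terminal instance.

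\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We identify a path with its vertex set, and its \emph{length} is its number of edges. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Two sets \emph{touch} if they intersect or are joined by an edge. Otherwise they are \emph{anticomplete}. We write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$, and call $G$ \emph{$H$-free} if it is not. Disjoint unions are written $G+H$ and $sH$.

The path and the cycle on $r$ vertices are $P_r$ and $C_r$, and $K_{1,r}$ is the star with $r$ leaves. A \emph{subdivided claw} is a tree with exactly three leaves. Its vertex of degree~$3$ is the \emph{centre}, and the paths from the centre to the leaves are the \emph{legs}. If these have lengths $i,j,k$, the tree is $S_{i,j,k}$. The tree $H_i^*$ consists of a path of length $i\geq1$ with two leaves attached to each end.

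As usual, we describe cuts by colouring the vertices red and blue, with both colours used. A \emph{cut edge} has ends of different colours, and each end is then a \emph{partner} of the other. The colouring is \emph{valid} if no vertex has two partners, that is, if the cut edges form a matching cut. It is \emph{minimum} if it is valid and has as few cut edges as possible.

\begin{observation}\label{o-basic}
\begin{enumerate}
\item Every triangle is monochromatic in a valid colouring.
\item Both colour classes of a minimum colouring of a connected graph are connected.
\item Any three vertices of degree $1$ in a connected triangle-free graph are the leaves of an induced subdivided claw.
\end{enumerate}
\end{observation}

\begin{proof}
The first statement is immediate. For the second, a minimum matching cut is an inclusion-minimal edge cut. For the third, join two of the vertices by a shortest path $Q$. Take a shortest path from the third to a vertex $v$ with a neighbour on $Q$. If $v$ has one neighbour on $Q$, we are done. Otherwise its first and last neighbours on $Q$ are non-adjacent, and we replace the part of $Q$ between them by $v$.
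\end{proof}

A \emph{partial colouring} $(R,B)$ consists of disjoint non-empty sets of red and blue vertices. These vertices are \emph{fixed}, and the others are \emph{free}. We use the following propagation rules, taken from~\cite{LL19,LMO25}, and their versions with the colours exchanged. A free vertex $v$ is fixed red if
\begin{description}
\item[R1] $v$ lies in a triangle with a vertex of $R$;
\item[R2] $v$ has two neighbours in $R$, or a neighbour in $R$ that has a neighbour in $B$;
\item[R3] the component of $v$ in the graph of free vertices has a neighbour in $R$ but none in $B$.
\end{description}
Every valid extension of $(R,B)$ obeys R1 and R2. If its colour classes are connected, it also obeys R3. Once R1 and R2 are exhausted, we have three properties that we use throughout:
\begin{itemize}
\item a free vertex has at most one fixed neighbour of each colour;
\item an edge between a fixed and a free vertex lies in no triangle;
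\item a fixed vertex with a fixed partner has no free neighbour.
\end{itemize}

A vertex set $S$ is \emph{solid} if any two of its vertices are joined by a path each of whose edges lies in a triangle within $S$. A solid set is monochromatic in every valid colouring. After R1 it is entirely fixed or entirely free.

An \emph{extended strip decomposition} of a graph $F$ consists of a simple graph $\Gamma$ and a partition of $V(F)$ into possibly empty sets $\eta(o)$, one for each vertex, edge and triangle $o$ of $\Gamma$. For an edge $e$, the set $\eta(e)$ is a \emph{strip}. For each end $u$ of $e$ it has a non-empty subset $\eta(e,u)$, an \emph{interface at $u$}. Let $\Pi(u)$ be the union of the interfaces at $u$. The following must hold.
\begin{itemize}
\item Distinct interfaces at the same vertex of $\Gamma$ are complete to each other.
\item Every other edge between different parts joins $\eta(u)$ to $\Pi(u)$ for a vertex $u$, or joins $\eta(\Delta)$ to $\eta(uv,u)\cap\eta(uv,v)$ for an edge $uv$ of a triangle $\Delta$.
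\end{itemize}
A vertex $z$ of $F$ is \emph{peripheral} if $\Pi(u)=\{z\}$ for some vertex $u$ of degree $1$ in $\Gamma$.

\begin{theorem}[\cite{CS10}, see also {\cite[Theorem 6]{MMN22}}]\label{t-tree}
Given three vertices of a graph, one can find in polynomial time an induced tree containing them, if there is one. If there is none and the graph is connected, one can find in polynomial time an extended strip decomposition in which all three are peripheral.
\end{theorem}

\begin{theorem}[\cite{LMO25,LPR22}]\label{t-add}
If \minmc{} is polynomial-time solvable on $H$-free graphs, then it is so on $(H+P_2)$-free graphs. If \mc{} is polynomial-time solvable on $H$-free graphs, then it is so on $(H+P_3)$-free graphs.
\end{theorem}

\section{Polynomial-Time Results}\label{sec:poly}

\subsection{A problem with two terminals}

An \emph{instance} consists of a graph $F$ with edge weights in $\mathbb N\cup\{\infty\}$, a partial colouring $(R,B)$ with $R$ and $B$ connected, and \emph{terminals} $s\in R$ and $t\in B$ of degree~$1$. A \emph{solution} is a valid colouring that extends $(R,B)$ and has finite \emph{cost}, the total weight of its cut edges.

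A cut edge is \emph{heavy} if both its ends have degree at least $3$. A solution is \emph{$c$-tame} if both colour classes are connected and every monochromatic induced path has at most $c$ vertices incident with heavy cut edges.

A \emph{bad claw} is an induced subdivided claw with leaves $s$, $t$ and $z$, such that $z$ and its neighbour in the claw are free and this neighbour is not the centre.

\begin{theorem}\label{t-rooted}
For every fixed $c$ there is a polynomial-time algorithm that, given an instance without a bad claw, returns a solution whose cost is at most that of every $c$-tame solution, or correctly reports that no $c$-tame solution exists.
\end{theorem}

We begin by applying R1 exhaustively, and stop if a triangle receives both colours. If $s$ and $t$ lie in different components, there is a solution of cost $0$. If $F$ is disconnected in any other way, no solution is tame. So we assume that $F$ is connected.

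For every edge $e$ with two free ends, choose a maximal clique $K_e$ containing $e$. By R1, all its vertices are free. An induced $s$--$t$ path $P$ is \emph{clawed} if some inner vertex $x$ has a neighbour $a\notin P$ that is adjacent to neither of the neighbours $x^-,x^+$ of $x$ on $P$. The instance is \emph{reducible} if some clawed path is anticomplete to some $K_e$.

Reducibility can be tested in polynomial time. For every $e$ and every induced $K_{1,3}$ with centre $x$ and leaves $x^-,x^+,a$, delete $N[K_e]$ and $N(x)\setminus\{x^-,x^+\}$. Then search for an induced tree containing $s,t,x$. If the instance is reducible, some search succeeds. Conversely, the $s$--$t$ path in any such tree is clawed, whether or not it contains $x$.

\begin{lemma}\label{l-irreducible}
Theorem~\ref{t-rooted} holds for instances that are not reducible.
\end{lemma}

\begin{proof}
We branch over all sets $X$ of at most $4c+8$ vertices, and over all colourings of $N[X]$ that agree with $(R,B)$ and give no vertex of $X$ two partners. There are polynomially many branches. In each, we apply R1 and R2 and discard the branch if the partial colouring is invalid. Call the vertices coloured so far \emph{known}.

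A vertex is \emph{critical} if it has degree at least $3$ and at least two of its edges lie in no triangle. A \emph{middle vertex} is an unknown vertex of degree $2$ with two known neighbours. An edge is \emph{allowed} if both its ends are known, or one end is a middle vertex, or it lies in no triangle and has no critical end.

We compute a cheapest solution in the branch that cuts only allowed edges. A middle vertex has a red and a blue neighbour, and exactly one of them is its partner. So we colour the middle vertices by a minimum-weight matching that matches each of them to a neighbour. We colour the other unknown vertices by a minimum-weight cut between the known red and blue vertices that uses only allowed edges. Among such cuts we take one with fewest edges.

The result is valid. A known vertex with an unknown neighbour has no known partner. If it has two unknown neighbours, it also has a known neighbour, so it is critical. It can then only have middle vertices as partners, and it has at most one of those. An unknown vertex with two partners would be neither middle nor critical, and so would have degree $2$. Recolouring it would improve the cut.

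It remains to show that for every $c$-tame solution there is a branch in which all its cut edges are allowed. Fix such a solution. If no cut edge has a critical end, take $X=\varnothing$. Otherwise, let $\rho$ be the distance from $s$ in the red class and $\beta$ the distance from $t$ in the blue class. A \emph{crossing path} is a clawed path that consists of a shortest red path from $s$, a cut edge $xy$, and a shortest blue path to $t$.

\begin{claim}\label{c-crossing}
For every cut edge $uv$ with $u$ red and with a critical end, there is a crossing path whose cut edge $xy$ satisfies $\rho(x)\leq\rho(u)$ and $\beta(y)\leq\beta(v)$.
\end{claim}

\begin{claimproof}
Take a shortest red path from $s$ to $u$ and a shortest blue path from $v$ to $t$. Let $x$ be the first vertex of the red path with a neighbour $y$ on the blue path. The resulting $s$--$t$ path through $xy$ is induced. If $x\neq u$, the successor of $x$ on the red path shows that it is clawed. If $x=u$, the path contains a critical vertex. Either this vertex has an edge off the path that lies in no triangle, or neither of its edges on the path lies in a triangle. In both cases the path is clawed.
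\end{claimproof}

Let $P$ be a crossing path that minimises $\rho(x)$, with minimum $\rho_0$. Let $P'$ be one that minimises $\beta(y)$, with minimum $\beta_0$. Let $X$ consist of the last four red vertices of $P$, the first four blue vertices of $P'$, and the vertices of $P$ and $P'$ incident with heavy cut edges. Then $|X|\leq4c+8$. We consider the branch for $X$ that agrees with the solution.

Let $w\in N[P]$ be an unknown red vertex with $\rho(w)\geq\rho_0-2$. By the choice of $X$, the vertex $w$ does not touch the red part of $P$. So its only neighbour on $P$ is its partner, which is an inner vertex of $P$ and has degree at least $3$. As this partner is not in $X$, the degree of $w$ is at most $2$. We call such a vertex $w$ \emph{loose}. It lies in no triangle. The symmetric statements hold for blue vertices and $P'$.

\begin{claim}\label{c-known}
Every red vertex $u$ of degree at least $3$ with $\rho(u)\geq\rho_0-1$ is known. The symmetric statement holds for blue vertices.
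\end{claim}

\begin{claimproof}
Suppose that $u$ is unknown. It is not loose, so $u\notin N[P]$. It has two red neighbours, and by R2 one of them, $w$, is unknown. If $w\in N[P]$, then $w$ is loose, and $P\cup\{w,u\}$ is a bad claw. So $w\notin N[P]$. As the instance is not reducible, $K_{uw}$ contains a vertex $w'\in N[P]$. It forms a triangle with $u$ and $w$. Hence $w'$ is red, satisfies $\rho(w')\geq\rho_0-2$, and is not loose. So $w'$ is known, and by R1 so is $u$.
\end{claimproof}

Let $uv$ be a cut edge with a critical end, say the red end $u$. By the two claims, $u$ is known and $\beta(v)\geq\beta_0$. Suppose that $v$ is unknown. Then $v$ has degree $2$ and a blue neighbour $v'$. If $v'$ is known, then $v$ is a middle vertex and $uv$ is allowed.

Otherwise $v'$ has degree at most $2$ by Claim~\ref{c-known}. As the blue class is connected, $v'$ has a second blue neighbour. So $v'$ is not loose, and $v'\notin N[P']$. If $v\in N[P']$, then $v$ is loose and $P'\cup\{v,v'\}$ is a bad claw. If not, then $K_{vv'}=\{v,v'\}$ is anticomplete to $P'$. Both are impossible. So all cut edges are allowed.
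\end{proof}

\begin{lemma}\label{l-reducible}
In a reducible instance without a bad claw, we can find in polynomial time an induced path $P=p_0\dots p_h$ from $s$ to $t$ and a set $X\not\subseteq P$ with one of the following properties.
\begin{enumerate}
\item[(a)] $X\cap P=\varnothing$, and $N(X)$ is contained in a solid set disjoint from $X$.
\item[(b)] $X\cap P$ is a subpath $p_l\dots p_r$, and $X\cup P\neq V(F)$. There are sets $A_1,A_2\subseteq X$ and $A_1',A_2'\subseteq V(F)\setminus X$ such that the edges leaving $X$ are exactly all pairs between $A_i$ and $A_i'$, for $i=1,2$. Moreover, $A_1\cap P=\{p_l\}$. Either $A_1=\{s\}$ and $A_1'=\varnothing$, or $A_1'$ is connected, has at least two vertices and meets $P$ exactly in $p_{l-1}$. The same holds for $A_2,A_2'$ with $p_r,t,p_{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a clawed path anticomplete to $K=K_e$, with $x$ and $a$ as in the definition. Let $C$ be the component of $F-N[K]$ containing $P$, and let $W=N(C)$.

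Every $w\in W$ has a neighbour $k$ and a non-neighbour $k'$ in the maximal clique $K$. So no induced tree in $F[C\cup\{w\}]$ contains $s,t,w$: a minimal one would form a bad claw with $k$ and $k'$. The neighbours of $a$ on $P$ are not just two consecutive vertices, so $F[P\cup\{a\}]$ contains an induced tree with $s,t,a$. Hence $a\in C$.

Obtain $F'$ from $F[C\cup W]$ by adding a vertex $q$ and making $W\cup\{q\}$ a clique. An induced tree of $F'$ containing $s,t,q$ would contain exactly one vertex of $W$, so there is none. By Theorem~\ref{t-tree}, we find an extended strip decomposition $(\Gamma,\eta)$ of $F'$ in which $s,t,q$ are peripheral. If $\eta(\Delta)$ has no neighbour in the strip of some edge of the triangle $\Delta$, we move it to $\eta(u)$, where $u$ is the opposite vertex of $\Delta$. So every non-empty $\eta(\Delta)$ has neighbours in all three strips.

\begin{claim}
There is a path $u_0\dots u_k$ between leaves of $\Gamma$ such that $P$ runs through the strips of its edges in order. It meets each interface of these strips in exactly one vertex.
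\end{claim}

\begin{claimproof}
Let $o$ be a vertex or triangle of $\Gamma$. Two non-adjacent vertices in $N(\eta(o))$ lie in a common interface, by the definition of the decomposition.

Let $p$ and $p'$ be the first and last vertex of $P$ in some strip $\eta(f)$. Suppose that $p\neq s$. The predecessor of $p$ does not lie in a set $\eta(o)$ as above, since $P$ would have entered that set from $\eta(f)$. So it lies in another strip and is complete to an interface of $f$ containing $p$. Hence $p$ is the only vertex of $P$ in some interface of $f$. This also holds if $p=s$, and it holds for $p'$ by symmetry. If $p\neq p'$, these two interfaces are different. So in all cases, each interface contains at most one vertex of $P$.

It follows that $P$ enters no set $\eta(o)$, and that each $\Pi(u)$ contains at most one edge of $P$. Every edge of $P$ between two strips lies in some $\Pi(u)$, and the claim follows.
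\end{claimproof}

Let $\ell u$ be the edge of $\Gamma$ with $\Pi(\ell)=\{q\}$ and $\ell$ a leaf. The neighbours of $q$ lie in $\eta(\ell u)\cup\eta(\ell)$ or, if $q\in\Pi(u)$, also in $\Pi(u)\cup\eta(u)$. In the latter case $u$ is not one of $u_0,\dots,u_k$, since $q$ has no neighbour on $P$. So $q$ lies in no $\Pi(u_i)$. Moreover, $C$ contains the strips met by $P$, the sets $\eta(u_i)$ and all sets $\eta(\Delta)$. Recall that vertices of $C$ have the same neighbours in $F$ and in $F'$.

Call $u_i$ a \emph{junction} if $i\in\{0,k\}$ or $u_i$ has degree at least $3$. In the second case, the two interfaces at $u_i$ met by $P$ are complete in $F$ to each other and to the non-empty rest of $\Pi(u_i)$. So $\Pi(u_i)$ is solid in $F$ for every junction. If $\eta(u_i)\neq\varnothing$ for a junction $u_i$, then $X=\eta(u_i)$ satisfies (a).

Next, suppose that some $X=\eta(\Delta)$ has a neighbour in a strip met by $P$. If $P$ meets two strips of $\Delta$, then $N(X)$ is spanned by a complete tripartite subgraph of $F$, so it is solid. Otherwise $P$ meets exactly one strip of $\Delta$, and both ends $u,u'$ of its edge are junctions. The sets $\Pi(u)$ and $\Pi(u')$ intersect, and their union contains $N(X)$. Again (a) holds.

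Assume that neither situation occurs. The vertex $a$ is not in a third interface at some $u_i$ with $x\in\Pi(u_i)$, as it would then be adjacent to $x^-$ or $x^+$. So $a$ lies in a strip met by $P$, or in $\eta(u_i)$ for a vertex $u_i$ that is not a junction. Hence there are consecutive junctions $u_i,u_j$ such that $a$ lies in the union $X$ of the sets $\eta(o)$ over all edges and inner vertices $o$ of $u_i\dots u_j$. Put
\[
A_1=\eta(u_iu_{i+1},u_i),\quad A_1'=\Pi(u_i)\setminus A_1,\quad A_2=\eta(u_{j-1}u_j,u_j),\quad A_2'=\Pi(u_j)\setminus A_2 .
\]
Since $X\cup P$ avoids $K$, property (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rooted}]
We use induction on $|V(F)|$. By Lemma~\ref{l-irreducible}, we may assume that the instance is reducible, and we apply Lemma~\ref{l-reducible}. We will recurse on induced subgraphs of $F$ that contain $P$ and in which no fixed vertex becomes free. These instances have no bad claw.

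\medskip\noindent\textbf{Case (a).}
Let $S\supseteq N(X)$ be the solid set. We recurse on $F-X$ and give $X$ the colour of $S$. If $X$ contains a fixed vertex, then $S$ is fixed in the same colour, since $R$ and $B$ are connected. So $F-X$ is an instance, and its solutions extend to $F$ at the same cost. In a tame solution of $F$, the class that avoids $S$ is connected and contains a terminal, so it avoids $X$. As $S$ is connected, the restriction to $F-X$ is tame and has the same cost.

\medskip\noindent\textbf{Case (b).}
For every non-empty $A\subseteq A_i$, the set $A\cup A_i'$ is solid. So no valid colouring cuts an edge leaving $X$. As before, if $X$ contains a fixed vertex, then $A_1$ or $A_2$ is fixed in the same colour.

If $A_1$ and $A_2$ intersect or are fixed in the same colour, put $\kappa=\infty$. Otherwise choose different colours for $A_1$ and $A_2$ that respect the fixed vertices. Form the instance $F_1=F[X\cup P]$ by fixing $A_1\cup\{p_0,\dots,p_l\}$ in the colour of $A_1$, and $A_2\cup\{p_r,\dots,p_h\}$ in the colour of $A_2$. The roles of $s$ and $t$ are exchanged if necessary. Solve $F_1$ recursively and let $\kappa$ be the cost found, or $\infty$ if no solution is returned.

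Form the instance $F_2=F-(X\setminus P)$ as follows. Give all edges of $p_l\dots p_r$ weight $\infty$, except for one edge $f$ of weight $\kappa$ if $l<r$. If $A_1$ is fixed, let $f$ be the last of these edges and fix $p_l,\dots,p_{r-1}$ in the colour of $A_1$, overwriting earlier colours. If only $A_2$ is fixed, proceed symmetrically. If neither is fixed, $f$ is arbitrary. In both $F_1$ and $F_2$ the fixed vertices of each colour are connected. Solve $F_2$ recursively.

A solution of $F_2$ gives a solution of $F$ of the same cost. If $p_l$ and $p_r$ have the same colour, we give this colour to all of $X$. Otherwise $f$ is cut, and we colour $X$ as in the solution of $F_1$. We may have to swap the two colours for this, but only when $X$ has no fixed vertex.

Conversely, consider a $c$-tame solution of $F$. If $A_1$ and $A_2$ have the same colour, then $X$ is monochromatic, as in Case (a). The restriction to $F_2$ is then $c$-tame and has the same cost.

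Suppose that their colours differ. Each vertex of $X$ is joined, within $X$ and within its class, to the set $A_i$ of its colour. Hence the colouring of $X$, swapped if necessary and extended along $P$, is a solution of $F_1$ with connected classes. Likewise, recolouring $p_{l+1},\dots,p_{r-1}$ so that $f$ is the only cut edge of $p_l\dots p_r$ gives a colouring of $F_2$ with connected classes. In both graphs, the recoloured vertices have degree at most $2$, and a monochromatic induced path contains them only in end segments. So both colourings are $c$-tame. By induction, $\kappa$ is at most the weight of the cut edges inside $X$. Therefore $F_2$ has a $c$-tame solution that costs no more than the given one.

\medskip\noindent\textbf{Running time.}
The recursion has depth at most $|V(F)|$. In Case (b), the graphs $F_1$ and $F_2$ intersect in the path $P$. So their cycle spaces are subspaces of the cycle space of $F$ with trivial intersection. Hence the dimensions of the cycle spaces of all calls at one depth sum to at most $|E(F)|$. A graph in Case (b) contains a triangle, since some $A_i'$ is non-empty. So at most $|E(F)|$ calls at each depth have two children, and the number of calls is polynomial.
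\end{proof}

\subsection{\texorpdfstring{$S_{2,3,5}$}{S(2,3,5)}-free graphs}

Let $G$ be a connected $S_{2,3,5}$-free graph that has a matching cut. Fix a minimum colouring of $G$, with $\mu$ cut edges. In this subsection, colours and partners always refer to this colouring. Let $U$ be the set of vertices that have a partner. As $G$ is $S_{2,5,5}$-free, we have the following property.

\begin{quote}
$(\dagger)$ Let $Q$ be an induced path. Let $p\notin Q$ have exactly one neighbour $q$ on $Q$, and let $q$ be at least five steps from both ends of $Q$. Then every other neighbour of $p$ has a neighbour on $Q$ within five steps of $q$.
\end{quote}

The last step of the next proof is Chv\'atal's argument for subcubic graphs~\cite{Ch84}; see also~\cite{AELPS25}.

\begin{lemma}\label{l-ladder}
There is a constant $L$ such that, if $\mu>2L+1$, every vertex of $U$ on a monochromatic induced path is among the first $L$ or the last $L$ vertices of that path.
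\end{lemma}

\begin{proof}
Let $k=5^{14}$, $\sigma=5k+5$ and $L=10\sigma+5$. Suppose that the central vertex of a red induced path $Q$ on $2L+1$ vertices has a partner $p$. Repeated use of $(\dagger)$ shows that every blue vertex within distance $2\sigma$ of $p$ in the blue class has a partner on $Q$. The blue class is connected and has more than $2L+1$ vertices. So it contains a shortest path $Q'$ of length $2\sigma$ starting at $p$. Let $p^*$ be its central vertex and $q^*\in Q$ the partner of $p^*$.

By $(\dagger)$ for $Q'$, a red vertex at distance $j\leq k$ from $q^*$ in the red class has a partner on $Q'$ within $5j$ steps of $p^*$. As all vertices of $Q'$ have their partners on $Q$, this red vertex lies on $Q$. By $(\dagger)$ for $Q$, a blue vertex at distance $j\leq k/5$ from $p^*$ in the blue class has a partner on $Q$ within $5j$ steps of $q^*$. So it lies on $Q'$.

Thus every vertex of $Q$ or $Q'$ fewer than $k/5$ steps from $q^*$ or $p^*$ has exactly three neighbours: two on its own path and one on the other. Moving along a path increases the number of steps by at most $1$, and moving to a partner multiplies it by at most $5$. So all vertices within distance $12$ of $q^*$ in $G$ have degree~$3$.

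The vertex $q^*$, a neighbour of it on $Q$, and a subpath of $Q'$ form a cycle $S$ with at most $8$ vertices. At most $8$ edges leave $S$. While some vertex outside $S$ has two neighbours in $S$, add it to $S$. Each addition reduces the number of edges leaving $S$, so $S$ stays within distance $12$ of $q^*$. In the end these edges form a matching cut with at most $8$ edges, a contradiction.
\end{proof}

From now on, assume that $\mu>2L+1$. A \emph{state} consists of a partial colouring $(R,B)$ that agrees with the minimum colouring, and a set $Y$ with $N[Y]\subseteq R\cup B$. We build states as follows. We start by fixing the ends of a cut edge. In one \emph{step} we either fix one vertex, or add one vertex to $Y$ and fix it and all its neighbours. After each step we apply R1--R3 exhaustively. A step is determined by a vertex, its colour and its partner, so it can be guessed.

A state is \emph{connected} if $Y$ contains both colours and every component of $G[R]$ and of $G[B]$ meets $Y$. A \emph{port} is a vertex outside $Y$ with a neighbour of its own colour in $Y$.

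The \emph{instance of a connected state} is obtained from $G-Y$ as follows. Delete all edges between $R$ and $B$. Add red vertices $s,s'$ and blue vertices $t,t'$, all fixed, and the edges $ss'$ and $tt'$. Turn $s'$ and the red ports into a clique, and likewise $t'$ and the blue ports. All weights are $1$. The fixed vertices of each colour are connected, so this is an instance.

\begin{lemma}\label{l-state}
Given a connected state whose instance has no bad claw, we can find a minimum matching cut of $G$ in polynomial time.
\end{lemma}

\begin{proof}
A vertex of $Y$ has no free neighbour, and neither does a fixed vertex with a fixed partner. So the solutions of the instance correspond to the valid colourings of $G$ that extend $(R,B)$. The two costs differ by the number of edges between $R$ and $B$.

The solution given by the minimum colouring has connected classes. Deleting the new vertices and the at most two ports from one of its monochromatic induced paths leaves at most two induced paths of $G$. By Lemma~\ref{l-ladder}, this solution is $(4L+2)$-tame. We apply Theorem~\ref{t-rooted}.
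\end{proof}

It remains to find such a state. Consider a bad claw in the instance of a connected state. It contains exactly one red port $r$ and one blue port $b$, because it has no triangle. Let $T$ be the tree obtained from it by deleting $s,s',t,t'$. Let $z_0z_1z_2$ be the last three vertices of the third leg, so $z_1$ and $z_2$ are free and $z_0$ may be the centre. Call an edge of $G$ between $R$ and $B$ \emph{settled}. By construction:
\begin{itemize}
\item no edge of $T$ is settled, and every edge of $G[V(T)]$ outside $T$ is settled;
\item every edge between $T-\{r,b\}$ and $Y$ is settled.
\end{itemize}
Settled edges lie in no triangle. So a tree together with further settled edges is triangle-free, and we can apply Observation~\ref{o-basic}(3) to it.

Put $D=2L+40$. We distinguish two cases, according to the distances between vertices of $U$.

\begin{lemma}\label{l-far}
If two vertices of $U$ of the same colour have distance more than $D$ in their colour class, then a constant number of steps leads to a connected state whose instance has no bad claw.
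\end{lemma}

\begin{proof}
Say the two vertices are red. By Lemma~\ref{l-ladder}, a shortest red path between them has a subpath $Q_1$ with ends $u_1,u_2\in U$ and at least $40$ inner vertices, none of them in $U$. Let $Q_2$ be a shortest blue path from the partner of $u_1$ to the partner of $u_2$. Then $Q_1\cup Q_2$ is an induced cycle. We define $Y$ as follows.
\begin{enumerate}
\item[(i)] If $Q_2$ has fewer than $2L+16$ vertices, $Y$ consists of $Q_2$ and the first $16$ and last $16$ vertices of $Q_1$.
\item[(ii)] Otherwise, $Y$ consists of the first $16$ vertices of $Q_1$ and the first $L+16$ vertices of $Q_2$.
\end{enumerate}
In both cases $Y$ is an induced path whose first $15$ and last $15$ vertices are not in $U$. In case (ii) this uses Lemma~\ref{l-ladder}.

If a vertex of $N(Y)$ is not a port, then its only neighbour in $Y$ is its partner. By $(\dagger)$, all its other neighbours lie in $N(Y)$. So a monochromatic path from it to $Y$ stays in $N(Y)$ until it reaches a port. Hence the state is connected.

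Suppose that there is a bad claw. We may assume that $r$ has a neighbour among the first $16$ vertices of $Q_1$. As $Q_1$ is a shortest red path, the neighbours of $r$ on $Q_1$ lie within three consecutive vertices. Walk forwards from the last of them or backwards from the first. In one of the two directions we obtain an induced path from $r$, with at least six further vertices in $Y$, whose last five vertices are not in $U$.

In case (ii), the same argument gives such a path from $b$ within $Q_2$. In case (i), we go from $b$ to its last neighbour on $Q_2$, then to $u_2$, and on along $Y$ to its end.

These two paths and $T$ form a tree, and all other edges between their vertices are settled. So they contain an induced subdivided claw whose leaves are $z_2$ and the far ends of the two paths. No settled edge is incident with $z_1$, $z_2$ or the last five vertices of either path. So this claw contains $S_{2,5,5}$, a contradiction.
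\end{proof}

\begin{lemma}\label{l-near}
If any two vertices of $U$ of the same colour have distance at most $D$ in their colour class, then a constant number of steps leads to a connected state whose instance has no bad claw.
\end{lemma}

\begin{proof}
Fix a cut edge $x_0y_0$ with $x_0$ red, and call its ends the \emph{roots}. Put $d=2D+3$. A shortest path from any vertex to $U$ is monochromatic. So a vertex within distance $D+3$ of $U$ is joined to a root by a monochromatic path of length at most $d$.

To \emph{insert} such a vertex, we add to $Y$ a shortest monochromatic path from it to its root. For every partner of a vertex of $Y$, we also fix a shortest monochromatic path to its root. This takes a constant number of steps. We start by inserting $x_0$ and $y_0$, and we only change the state by insertions. So the state is always connected, and every vertex of $Y$ is joined to its root by a monochromatic path in $Y$ of length at most $d$.

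\paragraph{Rays.}
A \emph{red ray} is an induced path of $G$ that starts at $x_0$ and has the following form. It begins with a red path on at most $d+2$ vertices, the \emph{stem}, whose last vertex is the \emph{foot}. It continues with two to five vertices, the \emph{tip}. The last two vertices are free and form the \emph{end edge}. All its vertices outside $Y$ are within distance $D+2$ of $U$.

The ray is \emph{short} if the tip has two vertices. It is \emph{long} if the tip has at least three vertices, none of which is in $Y$ or is a port. Blue rays are defined symmetrically.

\begin{claim}\label{c-exists}
Let $C$ be a component of the graph of free vertices with at least one edge. Then $C$ contains the tip of a short ray of each colour whose foot lies in $N(C)$.
\end{claim}

\begin{claimproof}
By R3, $C$ has neighbours of both colours, so some cut edge has an end in $C$. Take a shortest red path from $x_0$ to the red end of this edge. Stop at its first vertex $f$ in $N[C]$, which lies in $N(C)$. Continue with a neighbour $z$ of $f$ in $C$ and a neighbour of $z$ in $C$. The latter is not adjacent to $f$, by R1. The blue case is symmetric.
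\end{claimproof}

To \emph{record} a ray, we insert those of the following vertices that are not yet in $Y$: its vertices, their partners, and the at most four fixed neighbours of its end edge. The terms short and long refer to the state just before recording. The foot of a short ray is not in $Y$ at that time, so recorded short rays have distinct feet, none of which is a root.

Let $m$ be a constant that is sufficiently large in terms of $d$. A ray is \emph{eligible} if it is long, or if it is short and its foot is adjacent to fewer than $m$ feet of recorded short rays of its colour. We first record $m$ short rays of each colour, the \emph{initial} rays. If this is impossible, then by Claim~\ref{c-exists} no edge has two free ends, and we are done.

We then record eligible rays for as long as possible, subject to recording at most $m^2$ rays of each of the four kinds: short or long, red or blue. This takes a constant number of steps. We show that the instance of the final state has no bad claw.

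\begin{claim}\label{c-tips}
Every vertex touches the tips of at most $12$ recorded rays.
\end{claim}

\begin{claimproof}
A vertex that touches a recorded end edge is fixed from then on. If it touches a second one, it is inserted, and from then on it has no free neighbour. So it touches at most two end edges, and hence at most two tips of short rays.

The tip of a long ray is anticomplete to all earlier rays. Indeed, their vertices and the partners of their vertices are in $Y$, while the tip contains no vertex of $Y$ and no port.

Suppose that a vertex $w$, say red, touches $11$ tips of long rays. These are pairwise anticomplete, so $w$ lies in none of them. There are eight of them, $S_1,\dots,S_8$ in order of recording, in which $w$ has a red neighbour but no neighbour in the end edge. When $S_2$ was recorded, $w$ was not in $Y$, as $S_2$ contained no port. So $w$ has no neighbour on the stem of an initial blue ray.

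Just after $S_1$ was recorded, there was a red path $P$ from $w$ to $x_0$ with at most $d+2$ vertices, all but $w$ in $Y$. Each of these vertices touches at most two end edges and at most one blue foot. So some initial blue ray has its foot and its tip anticomplete to $P$.

In the graph induced by $P$ and this ray, take a shortest path from $w$ to the last vertex of the ray. It ends with the last two vertices of the stem and the tip, and $w$ has no neighbour on the stem. So it has at least five vertices after $w$. Let $Q$ consist of the first five.

The set $Q$ was contained in $Y$ before $S_2$ was recorded. So all edges from $Q$ to $S_2,\dots,S_8$ are cut edges, and two of these seven tips are anticomplete to $Q$. In each of the two, the path from the last neighbour of $w$ to the end has at least three vertices. Together with $w$ and $Q$ they induce a graph containing $S_{3,3,5}$, a contradiction.
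\end{claimproof}

\paragraph{Bundles.}
Below, ``many'' denotes a number that tends to infinity with $m$. Let $r$ be a red port of the final state. A \emph{bundle at $r$} consists of an induced red path $P$ from $r$ to a vertex $u$, with $P-r\subseteq Y$, and many pairwise disjoint induced paths, its \emph{branches}, such that:
\begin{itemize}
\item each branch consists of red vertices of recorded rays, the last of which is the foot of a recorded ray, followed by the tip of that ray;
\item the only edge between $P$ and a branch joins $u$ to the first vertex of the branch;
\item no branch touches the tip of another branch;
\item $P$ and each branch have $O(d)$ vertices.
\end{itemize}

\begin{claim}\label{c-bundle}
Any $m$ recorded red rays give a bundle at $r$ whose feet and tips belong to these rays. If $r$ is adjacent to all their feet, we can take $u=r$.
\end{claim}

\begin{claimproof}
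Let $P_0$ be a red path from $r$ to $x_0$ with at most $d+2$ vertices and $P_0-r\subseteq Y$. By Claim~\ref{c-tips}, the path $P_0$ and each ray touch $O(d)$ tips. So we can keep many rays such that $P_0$ touches none of their tips and no ray touches the tip of another. In particular, their feet are distinct.

Take a breadth-first search tree rooted at $r$ in the graph induced by $P_0$ and the remaining stems. Its depth is $O(d)$. So some vertex $u$ has many children whose subtrees contain a foot. If $r$ is adjacent to all feet, then $u=r$ has this property. Let $P$ be the tree path from $r$ to $u$. For each such child, take the tree path from it to a foot in its subtree, followed by the tip. Finally, discard the $O(d)$ paths that meet $P_0$.
\end{claimproof}

Bundles at blue ports are symmetric. Given a red and a blue bundle, we can \emph{separate} them. By this we mean keeping many branches of each, so that every kept branch is anticomplete to the path and the kept branches of the other bundle. To see that this is possible, note that any contact involves a tip or a cut edge. Each vertex touches at most $12$ tips and has at most one partner. So each of the two paths touches $O(d)$ branches, and the number of touching pairs of branches is $O(d)$ times the number of branches.

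\paragraph{Excluding a bad claw.}
Suppose that the instance has a bad claw, and define $T,r,b,z_0,z_1,z_2$ as before. Take any separated bundles at $r$ and $b$, with paths $P$ from $r$ to $u$ and $P'$ from $b$ to $v$. Such bundles exist, for example from the initial rays. The branches are anticomplete to $T-\{r,b\}$, since their vertices and the partners of their vertices lie in $Y$.

Choose one branch from each bundle. Let $J$ be the subgraph of $G$ induced by $T$, $P$, $P'$ and these two branches. The five pieces form a spanning tree of $J$, and all other edges of $J$ are settled. So $J$ contains an induced subdivided claw $T'$ whose leaves are $z_2$ and the last vertices of the two branches. Two of its legs contain the branches, and so have length at least $3$. The third leg ends with $z_0z_1z_2$, and so has length at least~$2$.

\begin{claim}\label{c-short}
For all these choices, both branches have exactly three vertices and the third leg of $T'$ has length at most $4$. Moreover, either $uv$ is an edge, or the centre of $T'$ is a common neighbour of $u$ and $v$.
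\end{claim}

\begin{claimproof}
No leg has length $5$ or more, as $G$ is $S_{2,3,5}$-free. Suppose that $uv$ is not an edge. Then the two legs containing the branches have total length at least $3+3+2$. So both have length exactly $4$, and the claim follows.

Suppose that $uv$ is an edge. It is settled, so $u$ and $v$ have no free neighbours. Let $v_1,v_2$ be the next two vertices after $v$ on the path to $u$ in the spanning tree. This path has no settled edge. So $v_1\in B$, and $v_2$ is in $B$ or free. Hence neither is adjacent to $u$, and $v_2$ is not adjacent to $v$.

We obtain an induced subdivided claw with centre $v$. Its legs are formed by $v_1v_2$, by the blue branch, and by $u$ followed by the red branch. So the red branch has only three vertices. By symmetry, so does the blue branch.
\end{claimproof}

A bundle made from long rays has branches with at least four vertices. By Claims~\ref{c-bundle} and~\ref{c-short}, fewer than $m$ long rays of each colour were recorded. Hence the final state has no long ray. Claim~\ref{c-short} also shows that the path $Q$ in $T'$ from $u$ to $z_2$ has at most six vertices, all within distance $5$ of $U$.

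\begin{claim}
We have $z_0\in\{r,b\}$.
\end{claim}

\begin{claimproof}
Suppose not. Let $f$ be the last vertex of $Q$ in $P\cup P'$, and assume by symmetry that it is red. Let $S$ be the part of $Q$ after $f$. Then $S\subseteq T-\{r,b\}$, and $S$ ends with $z_0z_1z_2$.

Take a shortest red path from $x_0$ to $f$ in $Y\cup\{f\}$. Stop at its first vertex $f'$ with a neighbour in $S$, and continue from the last such neighbour along $S$. If $f'=f$, we keep all of $S$. Otherwise the edge from $f'$ to $S$ is settled. It is then incident with none of $z_0,z_1,z_2$, since each of these has a free neighbour. In both cases we obtain a long ray, a contradiction.
\end{claimproof}

By symmetry, let $z_0=r$. Then $r$ has a free neighbour, and so it has no fixed partner.

Suppose that $r$ is adjacent to $m$ feet of recorded short red rays. Then we can choose the red bundle with $u=r$. Both the red branch and $z_1z_2$ are attached to $r$, so $r$ is the centre of $T'$. By Claim~\ref{c-short}, $r$ is adjacent to $v$, a contradiction.

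So a shortest red path from $x_0$ to $r$ in $Y\cup\{r\}$, followed by $z_1z_2$, is an eligible short ray. As it was not recorded, $m^2$ short red rays were recorded. Each of their feet is adjacent to fewer than $m$ earlier ones, so $m$ of the feet are pairwise non-adjacent. We choose the red bundle from the corresponding rays. If $m^2$ short blue rays were recorded, we choose the blue bundle in the same way.

By Claim~\ref{c-short}, each red branch consists of a foot and its tip. So the red branches are pairwise anticomplete. As $G$ is $S_{3,3,5}$-free, we conclude:

\begin{quote}
$(\ddagger)$ No induced path starting at $u$ has five further vertices that are anticomplete to two red branches.
\end{quote}

\noindent\textbf{Case 1.} \emph{Fewer than $m^2$ short blue rays were recorded.}

Let $C$ be the component of $z_1$ in the graph of free vertices. By Claim~\ref{c-exists}, there is a short blue ray with foot $b'\in N(C)$. It is not eligible, so $b'$ is adjacent to $m$ feet of recorded short blue rays. In particular, $b'$ is a port. Claim~\ref{c-bundle} gives a bundle at $b'$ whose path is the single vertex $b'$, and we separate it from the red bundle.

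Go from $u$ along $P$ to $r$, then by a shortest path through $C$ to $b'$, and then along a branch at $b'$. This path is induced, since $Y$ has no neighbour in $C$ and $b'$ has no fixed partner. It has at least five vertices after $u$, and they are anticomplete to the red branches. This contradicts $(\ddagger)$.

\medskip\noindent\textbf{Case 2.} \emph{Exactly $m^2$ short blue rays were recorded.}

Now $(\ddagger)$ also holds for $v$ and the blue branches. If $uv$ is not an edge, then the path from $u$ through the centre of $T'$ and $v$ along the blue branch contradicts $(\ddagger)$. So $uv$ is a settled edge, and $u\neq r$.

Hence $J-u$ contains a path from $v$ to $z_2$, and we take a shortest one. Its vertex after $v$ lies in $B$, because $v$ has the fixed partner $u$. It ends with $rz_1z_2$, and $r$ has no neighbour in $B$. So it has at least five vertices after $v$. They are anticomplete to the blue branches, which contradicts $(\ddagger)$ for $v$.
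\end{proof}

\begin{theorem}\label{t-main}
\minmc{} is polynomial-time solvable on $S_{2,3,5}$-free graphs.
\end{theorem}

\begin{proof}
Let $G$ be a connected $S_{2,3,5}$-free graph. We first try all sets of at most $2L+1$ edges. If none is a matching cut, we enumerate all sequences of at most $k$ guessed steps, where $k$ is the larger of the constants from Lemmas~\ref{l-far} and~\ref{l-near}. There are polynomially many sequences.

For each sequence that gives a connected state, we run the algorithm of Lemma~\ref{l-state}. We abandon the run if it fails or exceeds its polynomial time bound, and we keep its output only if that is a matching cut of $G$. We return the smallest matching cut found, or report that none exists. If $G$ has a matching cut, then by Lemmas~\ref{l-state}, \ref{l-far} and~\ref{l-near} some run finds a minimum one.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

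We reduce from \textsc{Independent Set}, which is \NP-complete~\cite{Ka72}. The use of two central cliques with small cliques between them follows the reduction for $3P_3$-free graphs in~\cite{LMO25}.

\begin{theorem}\label{t-hard}
\minmc{} is \NP-hard on $2K_{1,3}$-free graphs. It is also \NP-hard on graphs that are both $S_{2,2,6}$-free and $(S_{2,2,2}+P_3)$-free.
\end{theorem}

\begin{proof}
Let $(V,E)$ be a non-empty graph without isolated vertices. We construct graphs $G_1$ and $G_2$. Both have two cliques $K_R$ and $K_B$, whose vertices are introduced below.

For each $v\in V$, take a clique $C_v$. It consists of a vertex $c_v$, a vertex $c_{v,e}$ for each edge $e$ at $v$, and $\deg(v)+1$ further vertices. Give $c_v$ a new neighbour in $K_R$ and a new neighbour in $K_B$. Give each of the further vertices a new neighbour in $K_B$. For each edge $e=uv$ we do the following.
\begin{itemize}
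\item In $G_1$, add a vertex $r_e$ to $K_R$ and join it to $c_{u,e}$ and $c_{v,e}$.
\item In $G_2$, add a path $c_{u,e}\,r_{u,e}\,z_{u,e}\,b_e\,z_{v,e}\,r_{v,e}\,c_{v,e}$ with five new inner vertices. Put $r_{u,e}$ and $r_{v,e}$ in $K_R$, and put $b_e$ in $K_B$.
\end{itemize}

All these cliques have at least three vertices, so they are monochromatic in a valid colouring. If $K_R$ and $K_B$ had the same colour, then so would all vertices $c_v$ and $z_{v,e}$, and hence the whole graph. So we may assume that $K_R$ is red and $K_B$ is blue.

Let $I$ be the set of all $v$ for which $C_v$ is blue. Suppose that $I$ contains both ends of an edge $e=uv$. In $G_1$, the vertex $r_e$ then has two partners. In $G_2$, both $z_{u,e}$ and $z_{v,e}$ must be red, and $b_e$ has two partners. So $I$ is independent.

Conversely, every independent set $I$ arises from a valid colouring. For $G_1$ this is immediate. In $G_2$, for each edge $e=uv$ choose an end $v\notin I$, and colour $z_{v,e}$ blue and $z_{u,e}$ red.

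The clique $C_v$ is incident with $\deg(v)+1$ cut edges if it is blue, and with $\deg(v)+2$ if it is red. Each $z_{v,e}$ is incident with exactly one cut edge. So the cut has $2|E|+2|V|-|I|$ edges in $G_1$ and $4|E|+2|V|-|I|$ edges in $G_2$. In both graphs, a minimum matching cut corresponds to a maximum independent set.

In $G_1$, the centre of an induced $K_{1,3}$ is some $r_e$ or some $c_v$. In the second case the claw contains the neighbour of $c_v$ in $K_R$. So every claw meets the clique $K_R$, and $G_1$ is $2K_{1,3}$-free.

In $G_2$, consider an induced $S_{2,2,2}$. Its centre is some $b_e$, $c_v$ or $r_{v,e}$. It is not $b_e$, as two legs would end in $K_R$. It is not $c_v$ either: two legs would start in $K_R$ and $K_B$, and the third would start in $C_v$ and could not be continued. So the centre is some $r_{v,e}\in K_R$, and one leg is $r_{v,e}\,z_{v,e}\,b_e$.

Thus every induced $S_{2,2,2}$ meets both $K_R$ and $K_B$. Every induced $P_3$ meets $K_R\cup K_B$, since the rest of $G_2$ is a disjoint union of cliques. Hence $G_2$ is $(S_{2,2,2}+P_3)$-free.

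In an induced $S_{2,2,6}$, all vertices of $K_R\cup K_B$ would be equal or adjacent to $r_{v,e}$ or $b_e$, and so within distance $3$ of the centre. The last three vertices of the long leg would then induce a $P_3$ that avoids $K_R\cup K_B$. Hence $G_2$ is $S_{2,2,6}$-free.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorems~\ref{t-add}, \ref{t-main} and~\ref{t-hard}, together with the earlier results in Table~\ref{tab:overview}, give the following classification.

\begin{theorem}\label{t-summary}
On $H$-free graphs, \minmc{} is
\begin{itemize}
\item polynomial-time solvable if $H\subseteq_i sP_2+S_{2,3,5}$ or $H\subseteq_i sP_2+P_4+P_6$ for some $s\geq0$;
\item \NP-hard if $H$ contains an induced $3P_3$, $2K_{1,3}$, $S_{2,2,6}$, $S_{2,2,2}+P_3$, $K_{1,4}$, $C_r$ with $r\geq3$, or $H_i^*$ with $i\geq1$.
\end{itemize}
Moreover, \mc{} is polynomial-time solvable on $(sP_3+S_{2,3,5})$-free graphs for every $s\geq0$.
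\end{theorem}

\begin{corollary}
Let $S_{2,2,2}\subseteq_i H$. Then \minmc{} on $H$-free graphs is polynomial-time solvable if $H\subseteq_i sP_2+S_{2,3,5}$ for some $s\geq0$, and \NP-hard otherwise.
\end{corollary}

\begin{proof}
Suppose that $H$ contains none of the hard graphs in Theorem~\ref{t-summary}. Then one component of $H$ is $S_{i,j,k}$ with $2\leq i\leq j\leq k\leq5$, and all others are $P_1$ or $P_2$. Both $S_{3,3,3}$ and $S_{2,4,4}$ contain an induced $3P_3$. So $i=2$ and $j\leq3$.
\end{proof}

Theorem~\ref{t-summary} leaves exactly seven connected graphs open for \minmc:
\[
P_{10},\quad S_{1,1,6},\quad S_{1,1,7},\quad S_{1,2,6},\quad S_{1,2,7},\quad S_{1,3,6},\quad S_{1,4,4}.
\]
Up to components with at most two vertices, every open case is an induced subgraph of $S_{1,2,7}$, $S_{1,3,6}$, $S_{1,4,4}$ or $S_{1,2,3}+P_6$. Polynomial-time algorithms for these four graphs would therefore complete the dichotomy. Theorem~\ref{t-rooted} does not depend on $H$ and may be useful here. Lemma~\ref{l-near}, however, does not carry over, because the short subdivided claws in its proof need not contain these graphs.

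Finally, the degree of the polynomial in Theorem~\ref{t-main} is very large, and we made no attempt to reduce it. It would be interesting to find a practical algorithm, even for $S_{2,2,2}$-free graphs.

\end{document}
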